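# The gyration radius of long-range self-avoiding walk and oriented percolation: a short proof by submultiplicativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(x)$ be a step distribution on $\mathbb Z^d$ of order $|x|^{-d-\alpha}$ at infinity. Chen and Sakai found the sharp asymptotics of the spatial moments of every order $r\in(0,\alpha)$ for the associated random walk, and for self-avoiding walk and critical/subcritical oriented percolation in dimensions $d>2(\alpha\wedge2)$. We give a short proof of their results, including the error terms. Its main step is an elementary argument that uses submultiplicativity to upgrade tightness of the rescaled endpoint to a uniform tail bound of order $\lambda^{-\alpha}$. All $r$ are treated at once, and no new diagrammatic estimate, contour integral or Tauberian theorem is needed.

## 1. Introduction

### 1.1. Motivation

Let $X_t$ be the position at time $t$ of a random walk on $\mathbb Z^d$ with symmetric step distribution $D$. Suppose that we know the limit law of $X_t$ after rescaling. Do we then know how its $r$th moment grows? We do if the tails of the rescaled variables are uniformly controlled, and for independent steps there are classical inequalities for this purpose. We will show that self-avoiding walk and oriented percolation retain enough independence for such an inequality to hold.

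We work in the setting of [4]. Fix $\alpha>0$ and $L\ge1$, and write $a=\alpha\wedge2$. Let $D$ be a $\mathbb Z^d$-symmetric probability distribution that is comparable to $|x/L|^{-d-\alpha}$ for large $x$. In particular,
$$
\sum_{|x|>\lambda}D(x)\le C\lambda^{-\alpha}\qquad[\lambda>0]. \tag{1.1}
$$
We write $\hat f(k)=\sum_xe^{ik\cdot x}f(x)$ and assume that, for some $v_\alpha,\epsilon>0$, as $k\to0$,
$$
1-\hat D(k)=v_\alpha|k|^{a}\times\begin{cases}1+O(|k|^\epsilon),&\alpha\ne2,\\ \log\frac1{|k|}+O(1),&\alpha=2.\end{cases} \tag{1.2}
$$
When $\alpha>2$, we have $v_\alpha=\sigma^2/(2d)$ with $\sigma^2=\sum_x|x|^2D(x)$. For the two interacting models, $D$ has the spread-out form $D(x)\propto h(x/L)$ used in [2–5]. The basic example is $h(x)=(|x|\vee1)^{-d-\alpha}$.

The two-point functions of random walk (RW), self-avoiding walk (SAW) and oriented percolation (OP) are
$$
\varphi_t(x)=\begin{cases}
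\sum_{\omega}\prod_{s=1}^tD(\omega_s-\omega_{s-1}),&\text{RW},\\[2pt]
\sum_{\omega}\prod_{s=1}^tD(\omega_s-\omega_{s-1})\,\mathbf 1_{\{\omega\text{ is self-avoiding}\}},&\text{SAW},\\[2pt]
\mathbb P_p\big((o,0)\to(x,t)\big),&\text{OP}.
\end{cases} \tag{1.3}
$$
The sums run over $t$-step paths from $o$ to $x$. Under $\mathbb P_p$, the oriented bonds $((u,s),(v,s+1))$ are occupied independently with probability $pD(v-u)$. In each model, let $X_t=(X_{t,1},\dots,X_{t,d})$ have law $\varphi_t/\hat\varphi_t(0)$. The gyration radius of order $r$ is
$$
\xi_t^{(r)}=\big(\mathbb E|X_t|^r\big)^{1/r}.
$$

The limit law of $X_t$ for $d>2a$ and $L\gg1$ was obtained by Chen and Sakai [2, 3] for oriented percolation, and by Heydenreich [5] for self-avoiding walk. Heydenreich also found the order of $\xi_t^{(r)}$ for $r<a$. The full range $r<\alpha$, with sharp constants, was settled by Chen and Sakai in [4]. Their proof treats $r<a$, even integers $r$ and the remaining $r$ separately. It rests on an induction that alternates between moments of the two-point function and weighted lace-expansion diagrams.

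Sakai and Slade [9] later gave a simpler proof of the upper bounds for critical oriented percolation when $D$ has all moments, and extended them to the contact process and lattice trees. Their argument is also an induction through the diagrams, combined with a Tauberian lemma. They explain that the convergence results of Holmes and Perkins [7] turn such upper bounds into asymptotic formulas. We likewise combine a limit law with an upper bound, but our upper bound does not involve the diagrams.

### 1.2. Main results

Throughout the paper we consider either

- random walk, for any $d$ and $L$; or
- self-avoiding walk, or oriented percolation with $0<p\le p_{\rm c}$, for $d>2a$ and $L$ large enough for the results of [2, 3, 5] to hold.

Let $m_{\rm c}$ be the radius of convergence of $\sum_tm^t\hat\varphi_t(0)$. By [2, Theorem 1.5], [3, Theorem 1.1] and [5, Theorem 1.2 and Corollary 2.2], there are constants $C_{\rm I},C_{\rm II}\in(0,\infty)$ such that, for every $k\in\mathbb R^d$,
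$$
Z_t\equiv m_{\rm c}^t\hat\varphi_t(0)\xrightarrow[t\to\infty]{}C_{\rm I},\qquad
\mathbb E\,e^{ik\cdot X_t/b_t}\xrightarrow[t\to\infty]{}e^{-|k|^a}, \tag{1.4}
$$
where
$$
b_t=\begin{cases}(C_{\rm II}v_\alpha t)^{1/a},&\alpha\ne2,\\ \big(C_{\rm II}v_2t\,(1\vee\log\sqrt t)\big)^{1/2},&\alpha=2.\end{cases} \tag{1.5}
$$
For random walk, (1.4) follows from (1.2), with $m_{\rm c}=C_{\rm I}=C_{\rm II}=1$.

The first theorem is [4, Theorem 1.1].

**Theorem 1.1.** *For every $r\in(0,\alpha)$ there is an $\epsilon>0$ such that, as $m\uparrow m_{\rm c}$,*
$$
\begin{aligned}
\sum_{t=0}^\infty m^t\sum_{x}|x_1|^r\varphi_t(x)
={}&\frac{2\sin\frac{r\pi}{\alpha\vee2}}{a\sin\frac{r\pi}\alpha}\,\Gamma(r+1)\,
\frac{C_{\rm I}(C_{\rm II}v_\alpha)^{r/a}}{(1-m/m_{\rm c})^{1+r/a}}\\
&\times\begin{cases}1+O\big((1-m/m_{\rm c})^\epsilon\big),&\alpha\ne2,\\[2pt]
\Big(\log\frac1{\sqrt{1-m/m_{\rm c}}}\Big)^{r/2}+O(1),&\alpha=2.\end{cases}
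\end{aligned} \tag{1.6}
$$

The second is [4, Theorem 1.2], with a rate of convergence added. Let
$$
c_r=\frac{2\sin\frac{r\pi}{\alpha\vee2}}{a\sin\frac{r\pi}\alpha}\,\frac{\Gamma(r+1)}{\Gamma(1+r/a)}. \tag{1.7}
$$

**Theorem 1.2.** *For every $r\in(0,\alpha)$, we have $\mathbb E|X_{t,1}|^r\sim c_rb_t^r$ as $t\to\infty$. More precisely, for some $\epsilon>0$,*
$$
\frac{\sum_x|x_1|^r\varphi_t(x)}{\sum_x\varphi_t(x)}=c_rb_t^r\times
\begin{cases}1+O(t^{-\epsilon}),&\alpha\ne2,\\[2pt] 1+O\Big(\frac{\log\log t}{\log t}\Big),&\alpha=2.\end{cases} \tag{1.8}
$$

The same argument identifies the constant for the Euclidean norm.

**Corollary 1.3.** *For every $r\in(0,\alpha)$, as $t\to\infty$,*
$$
\xi_t^{(r)}\sim\bigg(\frac{\sqrt\pi\,\Gamma(\frac{d+r}2)}{\Gamma(\frac d2)\Gamma(\frac{r+1}2)}\,c_r\bigg)^{1/r}b_t.
$$
*In particular, $\xi_t^{(2)}\sim\sqrt{C_{\rm II}\sigma^2t}$ if $\alpha>2$.*

### 1.3. Outline and notation

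By (1.4), the variables $X_t/b_t$ converge in law to a vector $W$ with $\mathbb Ee^{ik\cdot W}=e^{-|k|^a}$. The constant $c_r$ is simply $\mathbb E|W_1|^r$. What has to be proved is therefore uniform integrability, and we obtain it from the bound
$$
\mathbb P(|X_t|>\lambda b_t)\le C\lambda^{-\alpha}.
$$

The reason for this bound is as follows. A path that travels far either makes one long step, or contains a dyadic time interval in *both* halves of which it travels far. The first possibility is controlled by (1.1). By submultiplicativity, the probability of the second is bounded by a sum of *squares* of tail probabilities at earlier times. Tightness makes these tail probabilities small, so their squares are smaller still, and an induction on $t$ closes.

The ingredients of this argument are classical. Dyadic chaining on the smaller of two adjacent increments comes from the tightness criteria of Chentsov and Billingsley [1, Section 10]. Bounding a tail by a one-jump term plus a squared tail is the idea of the Hoffmann-Jørgensen inequality [6]. Submultiplicativity is used to decouple adjacent increments in the proofs of path tightness for self-avoiding walk; see [10], [8, Section 6.6] and [5].

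Apart from (1.4), we import only the estimates (2.1)–(2.4) below. They are needed only for the error terms, and they come from the papers [2, 3, 5] on which [4] also builds. No estimate on spatial moments of $\varphi_t$ is imported.

We write $f\sim g$ if $f/g\to1$. The constants $C$ and $\epsilon>0$, and those implicit in $O(\cdot)$, may change from line to line. They may depend on the model, $d$, $D$, $p$ and $r$, but not on $t,k,u,m$ or $\lambda$.

### 1.4. Organization

Section 2 records a quantitative form of (1.4). In Section 3, we state the tail bound as Proposition 3.1 and deduce the main results from it. Section 4 proves the proposition, and the Appendix evaluates $\mathbb E|W_1|^r$. A reader who wants only the asymptotic formula $\mathbb E|X_{t,1}|^r\sim c_rb_t^r$ can skip Section 2 and Sections 3.2–3.3.

## 2. Preliminaries

Let $\pi_t(x)$ be the $\mathbb Z^d$-symmetric lace-expansion coefficient of the model, with $\pi\equiv0$ for random walk. Its definition plays no role here. It is known that
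$$
\sum_{t,x}\big(t^{1+\epsilon}+|x|^{a+\delta}\big)\,|\pi_t(x)|\,m_{\rm c}^t<\infty \tag{2.1}
$$
for some $\epsilon>0$ and some $\delta$, where $\delta>0$ if $\alpha\ne2$ and $\delta=0$ if $\alpha=2$. See [2, Section 6] and [3, Proposition 3.1] for oriented percolation, and [5, Section 2] for self-avoiding walk.

Define
$$
\Pi(k)=\sum_tm_{\rm c}^t\hat\pi_t(k),\qquad \Pi'(k)=\sum_tt\,m_{\rm c}^t\hat\pi_t(k),
$$
which are real by symmetry. For RW and SAW, let
$$
A=m_{\rm c}\hat D+\Pi',\qquad B=m_{\rm c}(1-\hat D)+\Pi(0)-\Pi. \tag{2.2}
$$
For OP, where $\Pi=1+O(L^{-d})$, let
$$
A=pm_{\rm c}\hat D+\frac{\Pi'}{\Pi^2},\qquad B=pm_{\rm c}(1-\hat D)+\frac1\Pi-\frac1{\Pi(0)}. \tag{2.3}
$$
Then $A(0)>0$ and, for some $\epsilon>0$, uniformly in $k$ near $0$ and $t\ge1$,
$$
m_{\rm c}^t\hat\varphi_t(k)=\frac1{A(k)+B(k)}\bigg(\frac{A(k)}{A(k)+B(k)}\bigg)^t+O(t^{-\epsilon}). \tag{2.4}
$$
For random walk this is an identity with no error term. For oriented percolation it is proved in [2, Section 2.4] and restated in [3, Section 2]. For self-avoiding walk it is proved in [5, Section 2.1 and Lemma 2.1]. Our $A$ and $B$ are those of the cited papers multiplied by $pm_{\rm c}$ and $m_{\rm c}$, respectively, for the two models.

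We will use (2.4) in the following form.

**Lemma 2.1.** *There is an $\epsilon\in(0,1)$ such that, uniformly in $k$ near $0$ and $t\ge1$,*
$$
m_{\rm c}^t\hat\varphi_t(k)=C_{\rm I}\,e^{-t\psi(k)}+O(t^{-\epsilon}+|k|^\epsilon), \tag{2.5}
$$
*where $\psi\ge0$, $\psi(0)=0$ and*
$$
\psi(k)=C_{\rm II}v_\alpha|k|^a\times\begin{cases}1+O(|k|^\epsilon),&\alpha\ne2,\\ \log\frac1{|k|}+O(1),&\alpha=2.\end{cases} \tag{2.6}
$$

*Proof.* Take $\epsilon$ from (2.1) and set $\gamma=a\epsilon/(1+\epsilon)$. Young's inequality gives $t|x|^\gamma\le t^{1+\epsilon}+|x|^a$. Since $1-\cos v\le2|v|^\gamma$, it follows from (2.1) that $\Pi'(k)-\Pi'(0)=O(|k|^\gamma)$.

Next, decrease $\delta$ if necessary, and apply (2.1) to
$$
\Pi(0)-\Pi(k)=\sum_{t,x}\big(1-\cos(k\cdot x)\big)\pi_t(x)m_{\rm c}^t.
$$
If $\alpha\le2$, this is $O(|k|^{a+\delta})$. If $\alpha>2$, Taylor's theorem and symmetry show that it is a constant multiple of $|k|^2$ plus $O(|k|^{2+\delta})$.

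Together with (1.2), these estimates give $A(k)=A(0)+O(|k|^\epsilon)$ and $B(k)=O(|k|^\epsilon)$, with a new $\epsilon>0$. They also show that $\psi=\log(1+B/A)$ satisfies, for some real constant $\mu$,
$$
\psi(k)=\begin{cases}\mu v_\alpha|k|^a+O(|k|^{a+\epsilon}),&\alpha\ne2,\\ \mu v_2|k|^2\log\frac1{|k|}+O(|k|^2),&\alpha=2.\end{cases}
$$
The main term in (2.4) is thus $\big(A(0)^{-1}+O(|k|^\epsilon)\big)e^{-t\psi(k)}$. Evaluating it at $0$ and at $k/b_t$, and comparing with (1.4), we find $A(0)^{-1}=C_{\rm I}$ and $\mu=C_{\rm II}>0$. In particular $\psi\ge0$ near $0$, and (2.5)–(2.6) follow. ∎

## 3. Proof of the main results

The key estimate is the following proposition, whose proof is deferred to Section 4.

**Proposition 3.1.** *There is an $M<\infty$ such that*
$$
\mathbb P(|X_t|>\lambda b_t)\le M\lambda^{-\alpha}\qquad[t\ge1,\ \lambda>0]. \tag{3.1}
$$

Integrating (3.1), we obtain
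$$
\sup_{t\ge1}\mathbb E|X_t/b_t|^q<\infty\qquad[0<q<\alpha]. \tag{3.2}
$$

### 3.1. Proof of the asymptotic formula in Theorem 1.2 and of Corollary 1.3

Let $r\in(0,\alpha)$. By (3.2) with $q\in(r,\alpha)$, the variables $|X_t/b_t|^r$ are uniformly integrable. By (1.4) and Lévy's continuity theorem, $X_t/b_t$ converges in law to $W$. Hence
$$
\mathbb E|X_{t,1}/b_t|^r\to\mathbb E|W_1|^r,\qquad \mathbb E|X_t/b_t|^r\to\mathbb E|W|^r.
$$
The first limit equals $c_r$ by Lemma A.1. Since $W$ is rotation invariant, $c_r=\mathbb E|W|^r\,\mathbb E|U_1|^r$, where $U$ is uniform on the unit sphere. The beta integral
$$
\mathbb E|U_1|^r=\frac{\Gamma(\frac d2)\Gamma(\frac{r+1}2)}{\sqrt\pi\,\Gamma(\frac{d+r}2)}
$$
now gives Corollary 1.3. ∎

### 3.2. Proof of the error estimate in Theorem 1.2

Let $Y_t=X_{t,1}/b_t$, let $t$ be large, and take $\epsilon$ from Lemma 2.1.

First, we compare the characteristic functions of $Y_t$ and $W_1$. For $t^{-1/8}\le u\le t^{1/8}$, the vector $k=(u/b_t,0,\dots,0)$ satisfies $|k|=O(t^{-1/4})$. Dividing (2.5) by its value at $k=0$ gives
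$$
\mathbb E\cos(uY_t)=e^{-t\psi(k)}+O(t^{-\epsilon/4}).
$$
By (1.5) and (2.6), we have $t\psi(k)=u^a(1+\eta)$, where
$$
\eta=\begin{cases}O(t^{-\epsilon/4}),&\alpha\ne2,\\[2pt] \dfrac{-\log u+O(\log\log t)}{\log\sqrt t},&\alpha=2.\end{cases}
$$
In both cases $|\eta|\le\frac12$ for large $t$, so $|e^{-t\psi(k)}-e^{-u^a}|\le|\eta|u^ae^{-u^a/2}$ by the mean value theorem. Therefore, for $t^{-1/8}\le u\le t^{1/8}$,
$$
\big|\mathbb E\cos(uY_t)-e^{-u^a}\big|\le Ct^{-\epsilon/4}
+\mathbf 1_{\{\alpha=2\}}\,C\,\frac{\log\log t}{\log t}\,(1+|\log u|)\,u^2e^{-u^2/2}. \tag{3.3}
$$

Next, we pass to moments. Let $n=\lceil\alpha/2\rceil$, so that $r<2n$. By scaling, there is a constant $K_r\in(0,\infty)$ such that
$$
K_r|y|^r=\int_0^\infty\frac{(1-\cos uy)^n}{u^{1+r}}\,du\qquad[y\in\mathbb R]. \tag{3.4}
$$
This is a classical representation; the case $n=1$ is the one used in [3–5]. It gives
$$
K_r\big(\mathbb E|Y_t|^r-c_r\big)=\int_0^\infty\frac{\Delta_t(u)}{u^{1+r}}\,du,\qquad
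\Delta_t(u)=\mathbb E(1-\cos uY_t)^n-\mathbb E(1-\cos uW_1)^n.
$$
Fix $q\in(r,\alpha)$ and $\kappa=\epsilon/(16(1+r))$, and split the integral at $t^{-\kappa}$ and $t^\kappa$.

Since $(1-\cos v)^n\le2^n(|v|^q\wedge1)$, the bound (3.2) and $\mathbb E|W_1|^q<\infty$ imply $|\Delta_t(u)|\le C(u^q\wedge1)$. The two outer ranges therefore contribute $O(t^{-\kappa(q-r)}+t^{-\kappa r})$.

For the middle range, note that $(1-\cos v)^n$ is a linear combination of $1,\cos v,\dots,\cos nv$. Hence
$$
|\Delta_t(u)|\le C\sum_{j=1}^n\big|\mathbb E\cos(juY_t)-e^{-(ju)^a}\big|,
$$
and (3.3) applies to every term because $\kappa<1/8$. The first term in (3.3) contributes $O(t^{\kappa r-\epsilon/4})=O(t^{-\epsilon/8})$. The second is present only if $\alpha=2$, in which case $n=1$ and $r<2$. It contributes $O(\log\log t/\log t)$, since
$$
\int_0^\infty(1+|\log u|)\,u^{1-r}e^{-u^2/2}\,du<\infty.
$$
This proves (1.8). ∎

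### 3.3. Proof of Theorem 1.1

It remains to sum over $t$. Write $z=m/m_{\rm c}$, $\tau=1-z$ and $\beta=r/a$. For $s>-1$, we have
$$
\sum_{t\ge0}\frac{\Gamma(t+1+s)}{t!}z^t=\frac{\Gamma(1+s)}{\tau^{1+s}},\qquad
\frac{\Gamma(t+1+s)}{t!}=t^s\big(1+O(1/t)\big).
$$
Consequently, as $\tau\downarrow0$,
$$
\sum_{t\ge1}t^sz^t=\begin{cases}O(\tau^{-1-s}),&s>-1,\\ \Gamma(1+s)\,\tau^{-1-s}\big(1+O(\tau)\big),&s>0.\end{cases} \tag{3.5}
$$

The left-hand side of (1.6) equals $\sum_{t\ge1}z^tZ_t\,\mathbb E|X_{t,1}|^r$. By (2.5) at $k=0$, we have $Z_t=C_{\rm I}+O(t^{-\epsilon})$. Combining this with (1.8), and using (3.2) for bounded $t$, we obtain for all $t\ge1$ and some $\epsilon\in(0,1)$
$$
Z_t\,\mathbb E|X_{t,1}|^r=c_rC_{\rm I}(C_{\rm II}v_\alpha)^\beta\,t^\beta\times
\begin{cases}1+O(t^{-\epsilon}),&\alpha\ne2,\\ (\log\sqrt t)^\beta+O(1),&\alpha=2.\end{cases} \tag{3.6}
$$
For $\alpha=2$ we have used $\beta<1$. If $\alpha\ne2$, then (1.6) follows from (3.5) with $s=\beta$ and $s=\beta-\epsilon$.

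If $\alpha=2$, then, again because $\beta<1$,
$$
\Big|(\log\sqrt t)^\beta-\Big(\log\frac1{\sqrt\tau}\Big)^\beta\Big|\le|\log(t\tau)|^\beta\le t\tau+(t\tau)^{-\beta}.
$$
By (3.5), $\sum_{t\ge1}z^tt^\beta\big(1+t\tau+(t\tau)^{-\beta}\big)=O(\tau^{-1-\beta})$. Hence
$$
\sum_{t\ge1}z^tt^\beta\big((\log\sqrt t)^\beta+O(1)\big)=\frac{\Gamma(1+\beta)}{\tau^{1+\beta}}\bigg(\Big(\log\frac1{\sqrt\tau}\Big)^\beta+O(1)\bigg),
$$
which gives (1.6) in this case as well. ∎

## 4. Proof of the key proposition

We first realize $X_t$ as the endpoint of a random path whose adjacent increments are dominated by independent ones. This is the only step in this section at which the three models differ.

**Lemma 4.1.** *There is a $K<\infty$ with the following property. For every $t\ge1$ there is a probability measure $Q_t$ on paths $\omega=(\omega_0=o,\omega_1,\dots,\omega_t)$ under which $\omega_t$ has the law of $X_t$ and, for all $0\le i\le j\le l\le t$ and $x,y\in\mathbb Z^d$,*
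$$
Q_t(\omega_j-\omega_i=x,\ \omega_l-\omega_j=y)\le K\,\mathbb P(X_{j-i}=x)\,\mathbb P(X_{l-j}=y). \tag{4.1}
$$

*Proof.* For RW and SAW, let $w(\omega)$ be the summand in (1.3). For OP, fix an enumeration of the countably many oriented paths from $(o,0)$ to each $(x,t)$. Let $w(\omega)$ be the probability that $\omega$ is the first occupied path in the enumeration for its endpoint. In all three cases, $\sum_{\omega:\,\omega_t=x}w(\omega)=\varphi_t(x)$.

The total weight of the paths whose increments over $[0,i]$, $[i,j]$, $[j,l]$, $[l,t]$ are $x',x,y,y'$ is at most
$$
\varphi_i(x')\,\varphi_{j-i}(x)\,\varphi_{l-j}(y)\,\varphi_{t-l}(y'). \tag{4.2}
$$
For RW there is equality. For SAW, we drop the avoidance constraint between different pieces. For OP, these paths share an endpoint, so the events defining their weights are disjoint. Each of these events implies the same four connections, which depend on bonds in disjoint time slabs and are therefore independent.

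Set $Q_t=m_{\rm c}^tw/Z_t$. Summing (4.2) over $x'$ and $y'$ gives (4.1) with $Z_iZ_{j-i}Z_{l-j}Z_{t-l}/Z_t$ in place of $K$. This ratio is bounded, because the $Z_s$ are positive and converge to $C_{\rm I}\in(0,\infty)$. ∎

Next, we derive a recursive inequality for
$$
T_t(\lambda)=\mathbb P(|X_t|>\lambda b_t).
$$
The only property of $b_t$ that we use is that $b_t/t^{1/a}$ is positive and nondecreasing.

**Lemma 4.2.** *There is a $C_0\ge1$ with the following property. If $t\ge1$ and $M>0$ are such that $T_s(\lambda)\le M\lambda^{-\alpha}$ for all $1\le s<t$ and $\lambda>0$, then*
$$
T_t(\lambda)\le C_0\lambda^{-\alpha}+C_0\big(M\lambda^{-\alpha}\big)^2\qquad[\lambda>0]. \tag{4.3}
$$

*Proof.* Call $[0,t]$ the interval of generation $0$. Recursively, split each interval $[i,l]$ of generation $n$ with $l-i\ge2$ at $j=\lfloor(i+l)/2\rfloor$ into two halves, which have generation $n+1$. There are at most $2^n$ intervals of generation $n$, each of length at most $\lceil2^{-n}t\rceil$. If one of them is split, then $2^{-n}t>1$, so the length $s$ of either half satisfies
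$$
1\le s<t,\qquad s\le\lceil2^{-n-1}t\rceil\le2^{-n}t. \tag{4.4}
$$

For a split interval $I=[i,l]$, let
$$
\rho(I)=|\omega_j-\omega_i|\wedge|\omega_l-\omega_j|.
$$
The norm of the increment over $I$ is at most $\rho(I)$ plus the larger of the norms of the increments over its halves. Starting from $[0,t]$, we pass repeatedly to the half with the larger increment until a single step remains. This gives
$$
|\omega_t|\le\max_{1\le s\le t}|\omega_s-\omega_{s-1}|+\sum_{n\ge0}\max_I\rho(I), \tag{4.5}
$$
where the last maximum is over the split intervals of generation $n$, and is zero if there are none.

Let $\theta=2^{-1/(4a)}$ and $c=(1-\theta)/2$, so that $\sum_{n\ge0}c\theta^n=\frac12$. By (4.5), if $|\omega_t|>\lambda b_t$, then at least one of the following occurs:

1. some step has length greater than $\lambda b_t/2$;
2. for some $n\ge0$, some split interval $I$ of generation $n$ has $\rho(I)>c\theta^n\lambda b_t$.

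For the first event, we use (4.1) with $l=j=i+1$, the bound $\varphi_1\le CD$ and (1.1). Since $b_t^\alpha\ge b_1^\alpha t$, its probability is at most
$$
Kt\,\mathbb P(|X_1|>\lambda b_t/2)\le Ct(\lambda b_t)^{-\alpha}\le C\lambda^{-\alpha}.
$$

For the second event, let $s$ be the length of a half of $I$. By (4.4), $b_s\le2^{-n/a}b_t=\theta^{4n}b_t$. The hypothesis of the lemma therefore gives
$$
\mathbb P(|X_s|>c\theta^n\lambda b_t)\le T_s(c\theta^{-3n}\lambda)\le M(c\lambda)^{-\alpha}\theta^{3\alpha n}.
$$
By (4.1) and a union bound, the second event has probability at most
$$
K\big(M(c\lambda)^{-\alpha}\big)^2\sum_{n\ge0}2^n\theta^{6\alpha n}.
$$
The series converges, because $\alpha\ge a$ implies $\theta^{6\alpha}\le2^{-3/2}$. None of the constants depends on $t$, $M$ or $\lambda$, and (4.3) follows. ∎

*Proof of Proposition 3.1.* By (1.4), the sequence $X_t/b_t$ is tight. We may therefore choose $M\ge2C_0$ so large that
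$$
\sup_{t\ge1}T_t(M^{1/\alpha})\le\frac1{2C_0}. \tag{4.6}
$$
We prove (3.1) by induction on $t$. Suppose that it holds for all $1\le s<t$, which is an empty assumption when $t=1$. Fix $\lambda>0$ and put $y=M\lambda^{-\alpha}$. We must show that $T_t(\lambda)\le y$.

- If $y\ge1$, there is nothing to prove.
- If $\frac1{2C_0}<y<1$, then $\lambda>M^{1/\alpha}$, and (4.6) gives $T_t(\lambda)\le\frac1{2C_0}<y$.
- If $y\le\frac1{2C_0}$, then (4.3) gives $T_t(\lambda)\le\frac{C_0}My+C_0y^2\le\frac y2+\frac y2=y$.

This completes the induction. ∎

**Remark.** The proof of Proposition 3.1 uses only submultiplicativity, the upper bound (1.1) and the limits (1.4). A finite-range $D$ satisfies (1.1) for every $\alpha>2$. Hence, whenever (1.4) is known for a finite-range model, Section 3.1 gives the asymptotics of the moments of all orders $r>0$.

## Appendix. The constant $c_r$

**Lemma A.1.** *If $\mathbb Ee^{iuW_1}=e^{-|u|^a}$ and $0<r<\alpha$, then $\mathbb E|W_1|^r=c_r$.*

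*Proof.* If $\alpha\ge2$, then $W_1$ is Gaussian with variance $2$. By the duplication formula,
$$
\mathbb E|W_1|^r=\frac{2^r\,\Gamma(\frac{r+1}2)}{\sqrt\pi}=\frac{\Gamma(r+1)}{\Gamma(1+\frac r2)}.
$$
This is (1.7), whose first factor equals $1$ when $\alpha\ge2$.

For $0<r<a\le2$, the identity (3.4) with $n=1$ and an integration by parts give
$$
K_r\,\mathbb E|W_1|^r=\int_0^\infty\frac{1-e^{-u^a}}{u^{1+r}}\,du=\frac{\Gamma(1-\frac ra)}r,
$$
where $K_r$ does not depend on $a$. If $\alpha<2$, we divide this identity for $a=\alpha$ by the one for $a=2$ to obtain
$$
\mathbb E|W_1|^r=\frac{\Gamma(1-\frac r\alpha)\,\Gamma(r+1)}{\Gamma(1-\frac r2)\,\Gamma(1+\frac r2)}.
$$
Applying $\Gamma(1-y)\Gamma(1+y)=\pi y/\sin(\pi y)$ at $y=r/\alpha$ and $y=r/2$ turns this into (1.7). ∎

## References

Section and theorem numbers in [2, 3, 5] refer to the arXiv versions.

[1] P. Billingsley. *Convergence of Probability Measures*, 2nd ed. Wiley, New York, 1999.

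[2] L.-C. Chen and A. Sakai. Critical behavior and the limit distribution for long-range oriented percolation. I. *Probab. Theory Related Fields* **142** (2008) 151–188. arXiv:math/0703455.

[3] L.-C. Chen and A. Sakai. Critical behavior and the limit distribution for long-range oriented percolation. II: Spatial correlation. *Probab. Theory Related Fields* **145** (2009) 435–458. arXiv:0804.2039.

[4] L.-C. Chen and A. Sakai. Asymptotic behavior of the gyration radius for long-range self-avoiding walk and long-range oriented percolation. *Ann. Probab.* **39** (2011) 507–548. arXiv:1002.0875.

[5] M. Heydenreich. Long-range self-avoiding walk converges to $\alpha$-stable processes. *Ann. Inst. H. Poincaré Probab. Statist.* **47** (2011) 20–42. arXiv:0809.4333.

[6] J. Hoffmann-Jørgensen. Sums of independent Banach space valued random variables. *Studia Math.* **52** (1974) 159–186.

[7] M. Holmes and E. Perkins. On the range of lattice models in high dimensions. *Probab. Theory Related Fields* **176** (2020) 941–1009. Extended version: arXiv:1806.08497.

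[8] N. Madras and G. Slade. *The Self-Avoiding Walk*. Birkhäuser, Boston, 1993.

[9] A. Sakai and G. Slade. Spatial moments for high-dimensional critical contact process, oriented percolation and lattice trees. *Electron. J. Probab.* **24** (2019). arXiv:1810.04011.

[10] G. Slade. The scaling limit of self-avoiding random walk in high dimensions. *Ann. Probab.* **17** (1989) 91–107.
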